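\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Tq}{\mathbb T_\theta^d}
\newcommand{\ee}{\mathrm e}

\begin{document}

\title{A short proof of the $L\log L$ Cwikel estimate on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the estimate
\[
 \big\|(1-\Delta)^{-\frac d4}\lambda(x)(1-\Delta)^{-\frac d4}\big\|_{1,\infty}
 \leq C_d\|x\|_{L\log L(\Tq)}
\]
of Liu and Zhang, and of its abstract version for finite von Neumann
algebras. The potential is written as the integral of its spectral
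projections, and at each level the frequencies are cut once. This
bounds the sum of $n$ squared singular values, uniformly in $n$, as
soon as the lowest $n-1$ frequencies are removed. The argument lowers
the constant in the abstract estimate from $12$ to $8$. Its case $n=1$
gives the embedding $W_2^{d/2}\hookrightarrow\exp(L_2)$ without
Orlicz duality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cwikel estimates at the critical exponent}

Cwikel \cite{Cwikel77} showed that $M_fg(-\mathrm i\nabla)$ lies in the
weak Schatten ideal $\LL_{p,\infty}$ whenever $f\in L_p(\mathbb R^d)$,
$g\in L_{p,\infty}(\mathbb R^d)$ and $2<p<\infty$. Here $M_f$ is
multiplication by $f$. Noncommutative versions were obtained by
Levitina, Sukochev and Zanin \cite{LSZ20} and, on quantum tori, by
McDonald and Ponge \cite{MP22}.

For $p=2$ the statement is false, and the potential needs an extra
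logarithm of integrability. On the ordinary torus one has
\begin{equation}\label{eq:classical}
 \big\|(1-\Delta)^{-\frac d4}M_x(1-\Delta)^{-\frac d4}\big\|_{1,\infty}
 \leq C_d\|x\|_{L\log L(\mathbb T^d)}.
\end{equation}
This is due to Solomyak \cite{Sol94,Sol95} for even $d$ and to Sukochev
and Zanin \cite{SZ22} for all $d$. Their proofs rest on the critical
Sobolev embedding, a covering lemma and piecewise polynomial
approximation.

Liu and Zhang \cite{LZ26} recently extended \eqref{eq:classical} to
quantum tori by an argument that needs none of these tools. It is the
simplest earlier proof that we know of, even in the commutative case.
At every spectral scale they write the product of a multiplication
operator and a diagonal operator as a sum of three operators: one of
finite rank, one of small norm, and one in the Hilbert--Schmidt class.
The second is built, following Hundertmark, Kunstmann, Ried and
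Vugalter \cite{HKRV23}, by factoring the function $\min\{t,s^2/t\}$ as
a multiplicative convolution and forming the corresponding weak
operator integral. Its norm is bounded through two square functions,
and its action on the basis is then computed in order to identify and
estimate the third. We show that this construction can be dispensed
with.

\subsection{Orthonormal systems and frequency splitting}

Cutting frequencies at a threshold that depends on a level is an old
device. It underlies Cwikel's dyadic decomposition, as well as the
proof of the Sobolev inequality by Chemin and Xu \cite{CX97}. Rumin
\cite{Rumin10} combined a moving frequency cutoff with the triangle
inequality for the Hilbert--Schmidt norm to estimate densities of
orthonormal systems. From Rumin's method and a duality argument, Frank
\cite[Section~2]{Frank14} derived a short proof of Cwikel's theorem
for $p>2$.

That proof controls sums of squared singular values. Such sums
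characterize $\LL_{p,\infty}$ for $p>2$. At $p=2$ they can grow
logarithmically, and they no longer characterize the ideal.
Correspondingly, the Moser--Trudinger inequalities for orthonormal
systems that Arora, Nam and Nguyen \cite{ANN23} and Nguyen and Tran
\cite{NT26} obtained by Rumin's method have bounds that grow with the
number of vectors. Our proof uses the fact that the growth disappears
for systems of $n$ vectors satisfying $n-1$ explicit linear conditions.

\subsection{Main results}

Let $\M$ be a von Neumann algebra with a faithful normal tracial state
$\tau$, acting on $H=L_2(\M,\tau)$ by left multiplication $\lambda$.
Assume that $H$ has a finite or countable orthonormal basis $\{u_j\}$
of unitaries of $\M$, and let $Gu_j=g_ju_j$ with
$g=\{g_j\}\in\ell_{2,\infty}$. We prove the two endpoint theorems of
Liu and Zhang under their original hypotheses. The first is
\cite[Theorems~1.1 and~3.1]{LZ26}, where the constant is $12$.

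\begin{theorem}[cf.\ Theorem~\ref{thm:abstract}]\label{thm:intro-abstract}
If $f\geq0$ and $f^2\in L\log L(\M)$, then $\lambda(f)G$ is an
everywhere defined compact operator on $H$, and
\[
 \|\lambda(f)G\|_{2,\infty}^2
 \leq8\,\|g\|_{\ell_{2,\infty}}^2\|f^2\|_{L\log L(\M)}.
\]
\end{theorem}

The proof comes down to one inequality. Arrange that
$|g_j|^2\leq1/j$. If $\xi_1,\dots,\xi_n$ are orthonormal and are
orthogonal to $u_1,\dots,u_{n-1}$, then
\begin{equation}\label{eq:intro-key}
 \sum_{k=1}^n\|fG\xi_k\|^2\leq2+2\tau\bigl(f^2\log_+f^2\bigr).
\end{equation}
The left-hand side is linear in $f^2$, so we can replace $f^2$ by its
spectral projection at level $s$ and integrate in $s$. At that level,
the frequencies $n\leq j\leq ns$ give a harmonic sum of size at most
$1+\log s$, which is the derivative of $s\log s$. On the frequencies
$j>ns$ we simply discard the projection.

Removing the lowest frequencies, so that a truncated harmonic sum
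supplies the logarithm, is an idea we take from \cite{LZ26}. The
splitting for an orthonormal system follows the spirit of
\cite{Rumin10,Frank14}, but we apply it on the level sets of the
potential, so neither a density nor a duality step occurs. Our
contribution is the combination \eqref{eq:intro-key} and its direct
proof. It replaces the convolution identity, the operator integral and
the analysis of the remainder in \cite{LZ26} by two scalar integrals.
The case $n=1$ also settles the domain of $\lambda(f)G$, with no
extension or closure argument.

Factoring the potential gives the second theorem,
\cite[Theorems~1.2 and~4.1]{LZ26}. For $\theta=0$ it is
\eqref{eq:classical}.

\begin{theorem}[cf.\ Theorem~\ref{thm:torus}]\label{thm:intro-torus}
For every real antisymmetric $d\times d$ matrix $\theta$ and every
$x\in L\log L(\Tq)$,
\[
 \big\|(1-\Delta)^{-\frac d4}\lambda(x)(1-\Delta)^{-\frac d4}\big\|_{1,\infty}
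 \leq16\cdot3^d\,\|x\|_{L\log L(\Tq)}.
\]
\end{theorem}

We also read off the critical Sobolev embedding
\cite[Corollary~1.3]{LZ26} from \eqref{eq:intro-key}, with an explicit
constant. The Weyl laws and integration formulas in
\cite[Section~5]{LZ26} are applications that use only the statement of
Theorem~\ref{thm:torus}. We do not reprove them.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} lists the definitions and textbook facts that
we use. Section~\ref{sec:abstract} contains the whole proof of
Theorem~\ref{thm:intro-abstract}. Section~\ref{sec:consequences}
treats quantum tori.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative spaces}

Let $(\M,\tau)$ be as above, and let $L_0(\M)$ be its algebra of
measurable operators; see \cite{FK86}. The space $H=L_2(\M,\tau)$ has
inner product $\langle\xi,\eta\rangle=\tau(\eta^*\xi)$ and norm
$\|\cdot\|$. For $0\leq f\in L_0(\M)$, the operator
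$\lambda(f)\eta=f\eta$ with domain $\{\eta\in H:f\eta\in H\}$ is
selfadjoint, and its spectral projections are left multiplications by
those of $f$. We set $\|f\eta\|=\infty$ for $\eta$ outside this
domain. The spectral theorem and Tonelli's theorem give the layer cake
formula
\begin{equation}\label{eq:layer}
 \|f\eta\|^2=\int_0^\infty\|e_s\eta\|^2\,ds,
 \qquad e_s=\mathbf1_{(s,\infty)}(f^2),\quad\eta\in H.
\end{equation}

For an Orlicz function $\Phi$, the Luxemburg norm of $x\in L_0(\M)$ is
\[
 \inf\bigl\{c>0:\tau\bigl(\Phi(|x|/c)\bigr)\leq1\bigr\}.
\]
It is the same for $x$, $|x|$ and $|x^*|$. The spaces $L\log L(\M)$
and $\exp(L_2)(\M)$ correspond to $\Phi(t)=t\log(\ee+t)$ and
$\Phi(t)=\ee^{t^2}-1$. With $\log_+t=\log\max\{t,1\}$, monotone
convergence shows that
\begin{equation}\label{eq:modular}
 x\geq0,\quad\|x\|_{L\log L}\leq1
 \quad\Longrightarrow\quad\tau(x\log_+x)\leq1.
\end{equation}

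\subsection{Weak Schatten ideals}

The singular values of a bounded operator $T$ on $H$ are
\[
 \mu(k,T)=\inf\{\|T-F\|:\operatorname{rank}F\leq k\},\qquad k\geq0.
\]
They tend to zero exactly when $T$ is compact, and they satisfy
$\mu(2k,ST)\leq\mu(k,S)\mu(k,T)$; see \cite[Chapter~1]{Simon05}. The
spaces $\LL_{p,\infty}$ and $\ell_{2,\infty}$ are defined by the
finiteness of
\[
 \|T\|_{p,\infty}=\sup_{k\geq0}(k+1)^{\frac1p}\mu(k,T),
 \qquad
 \|g\|_{\ell_{2,\infty}}=\sup_{k\geq1}k^{\frac12}g_k^*,
\]
where $g^*$ is the nonincreasing rearrangement of $|g|$. We write
$\|\cdot\|_{\LL_2}$ for the Hilbert--Schmidt norm. Every orthonormal
system $\{\xi_k\}$ satisfies $\sum_k\|T\xi_k\|^2\leq\|T\|_{\LL_2}^2$.

\subsection{Quantum tori}

Let $d\geq1$, and let $\theta$ be a real antisymmetric $d\times d$
matrix. The von Neumann algebra $L_\infty(\Tq)$ is generated by
unitaries $U_1,\dots,U_d$ with
$U_jU_k=\ee^{\mathrm i\theta_{jk}}U_kU_j$. It has a faithful normal
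tracial state for which the unitaries $U^m=U_1^{m_1}\cdots U_d^{m_d}$,
$m\in\mathbb Z^d$, are an orthonormal basis of $L_2(\Tq)$; see
\cite{CXY13}. Their finite linear combinations are called Fourier
polynomials. The Laplacian is the diagonal operator
$\Delta U^m=-|m|^2U^m$, and $W_2^{d/2}(\Tq)$ is the domain of
$(1-\Delta)^{d/4}$, normed by
$\|u\|_{W_2^{d/2}}=\|(1-\Delta)^{d/4}u\|$.

\section{The abstract estimate at the \texorpdfstring{$L\log L$}{L log L} endpoint}
\label{sec:abstract}

Let $\M$, $H$ and $G$ be as in the introduction. Suppose that
$\|g\|_{\ell_{2,\infty}}\leq1$. Number the basis vectors with nonzero
coefficient as $u_1,u_2,\dots$, in order of nonincreasing $|g_j|$.
Then
\begin{equation}\label{eq:normal}
 G\xi=\sum_jg_j\langle\xi,u_j\rangle u_j,\qquad|g_j|^2\leq\frac1j.
\end{equation}
The index $j$ always runs over this list, which may be finite.

\begin{lemma}\label{lem:key}
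Assume \eqref{eq:normal}, and let $0\leq f\in L_0(\M)$ and $n\geq1$.
If $\xi_1,\dots,\xi_n\in H$ are orthonormal and are orthogonal to
every $u_j$ with $j<n$, then
\[
 \sum_{k=1}^n\|fG\xi_k\|^2\leq2+2\tau\bigl(f^2\log_+f^2\bigr).
\]
\end{lemma}

\begin{proof}
For $s>0$, let $A_s$ and $B_s$ be the operators obtained by
restricting the sum in \eqref{eq:normal} to $n\leq j\leq ns$ and to
$j>ns$, respectively. By hypothesis, $G\xi_k=A_s\xi_k+B_s\xi_k$. Since
$e_s$ is a projection, \eqref{eq:layer} gives
\begin{equation}\label{eq:split}
 \sum_{k=1}^n\|fG\xi_k\|^2
 \leq2\int_0^\infty\|\lambda(e_s)A_s\|_{\LL_2}^2\,ds
   +2\sum_{k=1}^n\int_0^\infty\|B_s\xi_k\|^2\,ds.
\end{equation}
We have $A_s=0$ for $s<1$. For $s\geq1$, unitarity of $u_j$ gives
$\|e_su_j\|^2=\tau(e_s)$, so
\[
 \|\lambda(e_s)A_s\|_{\LL_2}^2
 \leq\tau(e_s)\sum_{n\leq j\leq ns}\frac1j
 \leq\tau(e_s)(1+\log s).
\]
By Tonelli's theorem, the first integral in \eqref{eq:split} is
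therefore at most
\[
 \int_1^\infty\tau(e_s)(1+\log s)\,ds=\tau\bigl(f^2\log_+f^2\bigr).
\]
The index $j$ occurs in $B_s$ exactly when $s<j/n$. Hence, for each
$k$,
\[
 \int_0^\infty\|B_s\xi_k\|^2\,ds
 =\sum_j\frac jn\,|g_j|^2\,|\langle\xi_k,u_j\rangle|^2\leq\frac1n.
\]
Inserting both bounds in \eqref{eq:split} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:abstract}
Let $g\in\ell_{2,\infty}$, and let $0\leq f\in L_0(\M)$ with
$f^2\in L\log L(\M)$. Then $G$ maps $H$ into the domain of
$\lambda(f)$, the product $\lambda(f)G$ is compact, and
\[
 \|\lambda(f)G\|_{2,\infty}^2
 \leq8\,\|g\|_{\ell_{2,\infty}}^2\|f^2\|_{L\log L(\M)}.
\]
In particular, $\lambda(f)G$ is the only bounded extension of its
restriction to the span of the basis.
\end{theorem}

\begin{proof}
By homogeneity we may assume \eqref{eq:normal} and
$\|f^2\|_{L\log L}\leq1$. By \eqref{eq:modular}, the bound in
Lemma~\ref{lem:key} is then at most $4$. For $n=1$ the lemma applies
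to every unit vector, so $T=\lambda(f)G$ is everywhere defined and
$\|T\|\leq2$.

Fix $n\geq1$. Let $P$ be the orthogonal projection onto
$\operatorname{span}\{u_j:j<n\}$, and let $Q$ be the spectral
projection of $|T(1-P)|^2$ for the interval $(4/n,\infty)$. Every unit
vector $\xi$ in the range of $Q$ satisfies $P\xi=0$ and
$\|T\xi\|^2>4/n$. By the lemma, there cannot be $n$ orthonormal
vectors of this kind. Thus
\[
 \operatorname{rank}(P+Q)\leq2n-2,\qquad
 \|T-T(P+Q)\|^2=\|T(1-P)(1-Q)\|^2\leq\frac4n.
\]
It follows that $\mu(2n-2,T)^2\leq4/n$. So $T$ is compact, and
$(k+1)\mu(k,T)^2\leq8$ for $k=2n-2$ and $k=2n-1$. These values cover
all $k\geq0$.
\end{proof}

\section{Consequences on quantum tori}\label{sec:consequences}

From now on $\M=L_\infty(\Tq)$ and $G=(1-\Delta)^{-d/4}$. This
operator is diagonal in the basis $\{U^m\}$, with coefficients
$g_m=(1+|m|^2)^{-d/4}$. If $g_m\geq t$ with $0<t\leq1$, then
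$|m|\leq t^{-2/d}$, and at most $(2t^{-2/d}+1)^d\leq3^dt^{-2}$ lattice
points satisfy this. Taking $t=g_k^*$, we get
\begin{equation}\label{eq:lattice}
 \|g\|_{\ell_{2,\infty}}^2\leq3^d.
\end{equation}

\subsection{The endpoint estimate on \texorpdfstring{$\Tq$}{quantum tori}}

We pass to the sandwich operator by the usual factorization, as is
done in \cite{LZ26}.

\begin{theorem}\label{thm:torus}
For every $x\in L\log L(\Tq)$ there is exactly one bounded operator
$K$ on $L_2(\Tq)$, denoted by
$(1-\Delta)^{-d/4}\lambda(x)(1-\Delta)^{-d/4}$, such that
\begin{equation}\label{eq:form}
 \langle K\xi,\eta\rangle=\tau\bigl((G\eta)^*\,x\,G\xi\bigr)
\end{equation}
for all Fourier polynomials $\xi,\eta$. It is positive when $x\geq0$,
and
\[
 \|K\|_{1,\infty}\leq16\cdot3^d\,\|x\|_{L\log L(\Tq)}.
\]
\end{theorem}

\begin{proof}
Uniqueness holds because Fourier polynomials are dense. The polar
decomposition $x=v|x|$ gives $x=|x^*|^{1/2}v|x|^{1/2}$. By
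Theorem~\ref{thm:abstract} and \eqref{eq:lattice}, the operators
$A=\lambda(|x|^{1/2})G$ and $B=\lambda(|x^*|^{1/2})G$ are compact,
with $\|A\|_{2,\infty}^2$ and $\|B\|_{2,\infty}^2$ at most
$8\cdot3^d\|x\|_{L\log L}$. The operator $K=B^*\lambda(v)A$ satisfies
\eqref{eq:form}, and it equals $A^*A$ when $x\geq0$. Finally, for
$k\geq0$,
\[
 \mu(2k+1,K)\leq\mu(2k,K)\leq\mu(k,B)\,\mu(k,A)
 \leq\frac{16\cdot3^d}{2k+2}\,\|x\|_{L\log L}.\qedhere
\]
\end{proof}

\subsection{The critical Sobolev embedding}

In \cite{LZ26} the next embedding is deduced from noncommutative
K\"othe duality. With Lemma~\ref{lem:key} it suffices to choose a
suitable potential.

\begin{corollary}\label{cor:sobolev}
Every $u\in W_2^{d/2}(\Tq)$ satisfies
\[
 \|u\|_{\exp(L_2)(\Tq)}\leq2\cdot3^{\frac d2}\,\|u\|_{W_2^{d/2}(\Tq)}.
\]
\end{corollary}

\begin{proof}
Assume that $\|u\|_{W_2^{d/2}}=3^{-d/2}$, so that $u=3^{-d/2}G\xi$ for
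a unit vector $\xi$. Put $\rho=uu^*/4$ and
$x=\ee^{\rho}\mathbf1_{[0,M]}(\rho)$, where $M>0$. By
\eqref{eq:lattice}, Lemma~\ref{lem:key} applies to $3^{-d/2}G$. With
$n=1$ and $f=x^{1/2}$ it gives
\[
 4\tau(x\rho)=\|x^{\frac12}u\|^2\leq2+2\tau(x\log_+x)=2+2\tau(x\rho).
\]
Since $x\rho$ is bounded, this means $\tau(x\rho)\leq1$. Letting
$M\to\infty$, we obtain $\tau(\ee^\rho-1)\leq\tau(\rho\,\ee^\rho)\leq1$.
As $\rho=(|u^*|/2)^2$, we conclude that $\|u\|_{\exp(L_2)}\leq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANN23}
R.~Arora, P.~T.~Nam and P.-T.~Nguyen,
\emph{Semiclassical Moser--Trudinger inequalities},
arXiv:2305.01456.

\bibitem{CX97}
J.-Y.~Chemin and C.-J.~Xu,
\emph{Inclusions de Sobolev en calcul de Weyl--H\"ormander et champs de
vecteurs sous-elliptiques},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 719--751.

\bibitem{CXY13}
Z.~Chen, Q.~Xu and Z.~Yin,
\emph{Harmonic analysis on quantum tori},
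Comm. Math. Phys. \textbf{322} (2013), 755--805.

\bibitem{Cwikel77}
M.~Cwikel,
\emph{Weak type estimates for singular values and the number of bound
states of Schr\"odinger operators},
Ann. of Math. (2) \textbf{106} (1977), 93--100.

\bibitem{FK86}
T.~Fack and H.~Kosaki,
\emph{Generalized $s$-numbers of $\tau$-measurable operators},
Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Frank14}
R.~L.~Frank,
\emph{Cwikel's theorem and the CLR inequality},
J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem{HKRV23}
D.~Hundertmark, P.~Kunstmann, T.~Ried and S.~Vugalter,
\emph{Cwikel's bound reloaded},
Invent. Math. \textbf{231} (2023), 111--167.

\bibitem{LSZ20}
G.~Levitina, F.~Sukochev and D.~Zanin,
\emph{Cwikel estimates revisited},
Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 265--304.

\bibitem{LZ26}
S.~Liu and X.~Zhang,
\emph{Cwikel estimates and Weyl's laws for $L\log L$ potentials on
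quantum tori},
arXiv:2610.20373.

\bibitem{MP22}
E.~McDonald and R.~Ponge,
\emph{Cwikel estimates and negative eigenvalues of Schr\"odinger
operators on noncommutative tori},
arXiv:2102.12021.

\bibitem{NT26}
P.-T.~Nguyen and T.-D.~Tran,
\emph{Semiclassical Moser--Trudinger type inequalities for orthonormal
families in $\mathbb R^2$},
arXiv:2610.16922.

\bibitem{Rumin10}
M.~Rumin,
\emph{Spectral density and Sobolev inequalities for pure and mixed
states},
Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem{Simon05}
B.~Simon,
\emph{Trace ideals and their applications}, 2nd ed.,
American Mathematical Society, Providence, RI, 2005.

\bibitem{Sol94}
M.~Solomyak,
\emph{Piecewise-polynomial approximation of functions from
$H^\ell((0,1)^d)$, $2\ell=d$, and applications to the spectral theory of
the Schr\"odinger operator},
Israel J. Math. \textbf{86} (1994), 253--275.

\bibitem{Sol95}
M.~Solomyak,
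\emph{Spectral problems related to the critical exponent in the Sobolev
embedding theorem},
Proc. London Math. Soc. (3) \textbf{71} (1995), 53--75.

\bibitem{SZ22}
F.~Sukochev and D.~Zanin,
\emph{Cwikel--Solomyak estimates on tori and Euclidean spaces},
arXiv:2008.04494.

\end{thebibliography}

\end{document}
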